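\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\caA}{\mathcal{A}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\pagestyle{plain}
\title{Interval patterns govern singularities for all symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
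Woo, Wyser and Yong showed that interval patterns of clans control the singularities of $GL_p\times GL_q$-orbit closures in the flag variety. We prove the corresponding theorem for every symmetric pair, with patterns taken from arbitrary stable reductive subgroups of maximal rank. Each Bruhat interval of length $m$ contains a unique minimal pattern. Its rank is at most $4m$, and this bound is sharp. For Borel orbits in any spherical variety in characteristic zero, we show that a Levi pattern preserves the transversal slice exactly when it preserves the Bruhat interval.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic not $2$. Let $\theta$ be an automorphism of $G$ with $\theta^2=1$, and let $K$ be an open subgroup of $G^\theta$. We call $(G,K)$ a {\bf symmetric pair}. The group $K$ has finitely many orbits $\caO_\gamma$ on the variety $\caB$ of Borel subgroups of $G$. Over $\mathbb C$, the singularities of their closures $Y_\gamma$ enter the character formulas for a real form of $G$ \cite{LV}.

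Following \cite{WWY}, a {\bf mildness property} is a local property $\caP$ of varieties that holds on an open set and that, for every smooth morphism $f$, holds at $x$ if and only if it holds at $f(x)$. Being smooth, normal, Cohen--Macaulay or Gorenstein are examples. One would like a single combinatorial language that describes, for each such $\caP$, where it fails on each $Y_\gamma$.

For Schubert varieties of type $A$, this language is the interval pattern avoidance of A.~Woo--A.~Yong \cite{WY}. A.~Woo \cite{Woo} extended it to all root systems, using the patterns of S.~Billey--A.~Postnikov \cite{BP} and S.~Billey--T.~Braden \cite{BB}. A.~Woo--B.~Wyser--A.~Yong \cite{WWY} then treated the pair $(GL_{p+q},GL_p\times GL_q)$, by a calculation in coordinates on the slices of J.~G.~M.~Mars--T.~A.~Springer \cite{MS}. For other symmetric pairs, the pattern theorems we know of concern individual properties, chiefly smoothness and rational smoothness in classical types; see W.~M.~McGovern's survey \cite{McG}.

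The proofs in \cite{Woo} and \cite{WWY} end in the same way. One slice embeds in another of the same dimension, and the larger is irreducible, so the two are equal. For $GL_p\times GL_q$, irreducibility comes from M.~Brion's normality theorem \cite{Br01}. As noted in \cite{WWY}, the slices for other pairs can be reducible, so a pattern might capture only some of their components.

We show that this never happens for patterns of maximal rank. This extends the main theorem of \cite{WWY} to all symmetric pairs, including the exceptional ones and those with non-normal orbit closures. We also show that finitely many patterns suffice in each codimension, for all pairs at once.

\subsection{Main ideas}
Write $\alpha\le\gamma$ if $Y_\alpha\subseteq Y_\gamma$, and put $\ell(\gamma)=\dim\caO_\gamma$. The {\bf length} of an interval $[\alpha,\gamma]$ is $\ell(\gamma)-\ell(\alpha)$. Its {\bf rank} is the semisimple rank of $G$.

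A {\bf pattern} for $(G,K)$ is a pair $(L,F)$, where
\begin{itemize}
\item $L\subseteq G$ is a $\theta$-stable connected reductive subgroup that contains a maximal torus of $G$, and
\item $F$ is a closed $L$-orbit in $\caB$.
\end{itemize}
We do not require $L$ to be a Levi subgroup. The map $B\mapsto B\cap L$ identifies $F$ with the flag variety of $L$, and $(L,K_L)$ is a symmetric pair for $K_L=K\cap L$. The {\bf pattern map} $\Phi$ sends a $K_L$-orbit in $F$ to the $K$-orbit containing it. It preserves order.

Let $\alpha\le\gamma$ be $K_L$-orbits in $F$. We say that $[\Phi\alpha,\Phi\gamma]$ {\bf contains} $[\alpha,\gamma]$, and write $[\alpha,\gamma]\hookrightarrow[\Phi\alpha,\Phi\gamma]$, if
\begin{equation}\label{eq:length}
\ell(\Phi\gamma)-\ell(\Phi\alpha)=\ell(\gamma)-\ell(\alpha).
\end{equation}
An orbit $\eta$ {\bf avoids} $[\alpha,\gamma]$ if no interval $[\beta,\eta]$ contains $[\alpha,\gamma]$.

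\begin{Example}\label{ex:clans}
Let $\theta$ be conjugation by an involution $J\in GL_n$, so that $K=GL_p\times GL_q$. A flag with clan $\eta$ has an adapted basis $v_1,\dots,v_n$ with $Jv_i=\pm v_i$ when $\eta_i=\pm$, and $Jv_i=v_j$ when $i$ and $j$ are matched. Let $I$ be a set of positions closed under matching. Put
\[
L=GL\langle v_i: i\in I\rangle\times\prod_{j\notin I}GL\langle v_j\rangle,
\]
and let $F$ be the $L$-orbit of the flag. Then $\Phi$ writes a smaller clan into the positions $I$ and keeps $\eta$ elsewhere. This recovers the interval embeddings of \cite{WWY}.\qed
\end{Example}

\begin{Example}\label{ex:On}
The orbits of $O_n\subset GL_n$ are indexed by involutions $\pi\in S_n$. The orbit of $\pi$ contains a flag with adapted basis satisfying $(v_i,v_j)=\delta_{j,\pi(i)}$, and its codimension is half the sum of the numbers of inversions and excedances of $\pi$ \cite{McG}. Each $\pi$-stable set $I$ gives a pattern as in Example~\ref{ex:clans}. For instance,
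\[
[4231,2143]\hookrightarrow[42315,21435].
\]
Both intervals have length $1$. Their common slice is a pair of crossing curves; see Example~\ref{ex:rank}.\qed
\end{Example}

Let $\caC$ be the set of all intervals for all symmetric pairs. Two intervals are identified if an isomorphism of adjoint groups matches the involutions, the images of $K$, and the endpoints. As in \cite{WWY}, order $\caC$ by the relation $\preceq$ generated by containment and by $[\alpha,\gamma]\preceq[\alpha',\gamma]$ for $\alpha'\le\alpha$. Call an interval {\bf primitive} if it contains no other interval. We say $\caP$ {\bf fails at} $[\alpha,\gamma]$ if $Y_\gamma$ is not $\caP$ along $\caO_\alpha$. Let $\caA_\caP$ be the set of primitive intervals at which $\caP$ fails.

\begin{Theorem}\label{thm:main}
Let $\caP$ be a mildness property.
\begin{itemize}
\item[(I)] If $[\alpha,\gamma]\hookrightarrow[\beta,\eta]$, then $\caP$ fails at both intervals or at neither. The intervals at which $\caP$ fails form an upper order ideal of $(\caC,\preceq)$.
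\item[(II)] For every symmetric pair, $Y_\eta$ is everywhere $\caP$ if and only if $\eta$ avoids all members of $\caA_\caP$. It is $\caP$ outside a closed set of codimension greater than $m$ if and only if $\eta$ avoids the members of length at most $m$.
\item[(III)] Every interval contains exactly one primitive interval. A primitive interval of length $m$ has rank at most $4m$, and this bound is attained for every $m$. In particular, $\caA_\caP$ has only finitely many members of each length.
\end{itemize}
\end{Theorem}

Thus, up to smooth equivalence, only finitely many singularities occur along orbits of a given codimension in symmetric orbit closures. Part (III) is modelled on M.~Dyer's theorem \cite{Dy} that a Bruhat interval of length $m$ in a finite Coxeter group already occurs in rank at most $m$.

The geometric statement behind Theorem~\ref{thm:main} is Theorem~\ref{thm:iso}: condition \eqref{eq:length} forces the two Mars--Springer slices to be equal. To prove it, we use the map $g\mapsto g\theta(g)^{-1}$ to place all components of a slice inside one Kazhdan--Lusztig variety for $G$. That variety is usually much larger than the slice, but it is irreducible. A length formula of R.~W.~Richardson--T.~A.~Springer \cite{RS} converts \eqref{eq:length} into an equality of dimensions for the larger varieties, and Woo's argument \cite{Woo} then applies to them. The use of this map to compare $K$-orbits with Schubert cells goes back to \cite{Sp}. For loop groups, T.-H.~Chen--L.~Yi \cite{CY} likewise study slices as fixed loci of an involution.

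Our last result leaves the symmetric setting. Work in characteristic $0$, and let $X$ be a {\bf spherical variety}, that is, a normal $G$-variety on which a Borel subgroup $B$ has a dense orbit. Then $B$ has finitely many orbits \cite{Br86,Vi}. Let $S\subseteq B$ be a torus, and let $L$ be its centralizer in $G$. There is again a pattern map $\Phi$, from the $(B\cap L)$-orbits $Q_\gamma$ in the fixed locus $X^S$ to the $B$-orbits in $X$. We keep the notation $\le$ and $\ell$ for closure order and dimension.

\begin{Theorem}\label{thm:spherical}
For orbits $\alpha\le\gamma$ in $X^S$ and $x\in Q_\alpha$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Phi$ maps $[\alpha,\gamma]$ onto $[\Phi\alpha,\Phi\gamma]$;
\item[(b)] the transversal slices at $x$ in $\overline{Q_\gamma}$ and $\overline{Q_{\Phi\gamma}}$, defined in Section~\ref{sec:spherical}, coincide near $x$;
\item[(c)] $\Phi:[\alpha,\gamma]\to[\Phi\alpha,\Phi\gamma]$ is a poset isomorphism.
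\end{itemize}
They imply \eqref{eq:length}, and that $\overline{Q_\gamma}$ and $\overline{Q_{\Phi\gamma}}$ have the same mildness properties at $x$. Conversely, \eqref{eq:length} implies them if $\overline{Q_{\Phi\gamma}}$ is normal at $x$.
\end{Theorem}

Isomorphism of intervals is the condition in the original definitions of \cite{WY,Woo}. With that definition, then, interval patterns govern singularities in all spherical varieties. We have not been able to decide whether \eqref{eq:length} alone suffices in this generality (Problem~\ref{prob:spherical}).

\subsection{Organization}
Section~2 recalls the Mars--Springer slices. Section~3 attaches a Kazhdan--Lusztig variety to each interval and states Theorem~\ref{thm:iso}. The combinatorial input, including the source of the constant $4$, is in Section~4. Theorems~\ref{thm:iso} and~\ref{thm:main} are proved in Section~5, and Theorem~\ref{thm:spherical} in Section~6. Section~7 shows that two hypotheses cannot be dropped and states the remaining problem.

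\section{Preliminaries}

\subsection{Involutions}
Varieties are reduced but may be reducible. We write ${}^gB=gBg^{-1}$, use Fraktur letters for Lie algebras, and put
\[
\tau(g)=g\,\theta(g)^{-1}.
\]
This map factors through $G/K$. We use two standard facts; see \cite{Sp,RS}. Every Borel subgroup contains a $\theta$-stable maximal torus. If $D\subseteq G$ is a $\theta$-stable closed subgroup, then $D^\theta$ has Lie algebra $\mathfrak d^\theta$.

A unipotent element $u$ has a unique unipotent square root $u^{1/2}$. It is $\exp(\frac12\log u)$ in characteristic $0$ and a fixed power of $u$ in odd characteristic. Hence it depends algebraically on $u$, and it lies in every closed subgroup that contains $u$.

\begin{Lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] Let $V\subseteq G$ be a $\theta$-stable connected unipotent subgroup. Then $V^\theta$ is connected, and $vK=\tau(v)^{1/2}K$ for all $v\in V$.
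\item[(ii)] Any two $\theta$-stable maximal tori of a Borel subgroup $B$ are conjugate under $B\cap K$. If $T$ is one of them, then $T\cap K$ and $B\cap K$ have the same component group.
\end{itemize}
\end{Lemma}

\begin{proof}
(i): Put $v_1=\tau(v)^{1/2}$. Since $\theta$ inverts $\tau(v)$, it inverts $v_1$, and so $\tau(v_1^{-1}v)=1$. The morphism $v\mapsto v_1^{-1}v$ therefore retracts $V$ onto $V^\theta$. Thus $V^\theta$ is connected and lies in $K$, which gives $vK=v_1K$.

(ii): Let $U$ be the unipotent radical of $B$. Both tori lie in $B\cap\theta B=T\ltimes(U\cap\theta U)$, so a unique element of $U\cap\theta U$ conjugates one to the other. By uniqueness it is fixed by $\theta$, and by (i) it lies in $K$. Also $B\cap K=(T\cap K)\ltimes(U\cap\theta U)^\theta$, and the second factor is connected.
\end{proof}

\subsection{Mars--Springer varieties}
A {\bf base point} for an orbit $\alpha$ is a pair $(B,T)$, where $B\in\caO_\alpha$ and $T\subseteq B$ is a $\theta$-stable maximal torus. By Lemma~\ref{lem:basic}(ii), it is unique up to $K$-conjugacy. Fix one. The $B$-orbits on $G/K$ are the sets
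\[
Q_\gamma=\{gK:\ {}^{g^{-1}}\!B\in\caO_\gamma\},
\]
and $o=eK$ lies in $Q_\alpha$. Since $Q_\gamma$ and $\caO_\gamma$ have the same preimage under smooth surjections from $G$, this correspondence preserves closure order, codimension and mildness properties. An orbit of $B$ is affine, so its boundary has pure codimension one in its closure. Hence the closure order is graded by $\ell$.

Let $U^-$ be the unipotent radical of the Borel subgroup opposite to $B$ with respect to $T$. Put
\[
V=U^-\cap\theta U^-,\qquad \Sigma=V\cdot o,\qquad N_{\gamma,\alpha}=\Sigma\cap\overline{Q_\gamma}.
\]
We call $N_{\gamma,\alpha}$ the {\bf Mars--Springer variety}. It is the slice of \cite[Section~6.4]{MS} and \cite{WWY}, translated so that it passes through $o$. We recall the proof of its basic properties.

\begin{Lemma}[Mars--Springer]\label{lem:slice}
The action map $B\times\Sigma\to G/K$ is smooth, and $\dim\Sigma=\dim\fv^{-\theta}=\dim\caB-\ell(\alpha)$. The orbit $Q_\gamma$ meets $\Sigma$ if and only if $\alpha\le\gamma$. In that case:
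\begin{itemize}
\item[(i)] $Q_\gamma\cap\Sigma$ is dense in $N_{\gamma,\alpha}$ and has pure dimension $\ell(\gamma)-\ell(\alpha)$;
\item[(ii)] a mildness property holds for $Y_\gamma$ along $\caO_\alpha$ if and only if it holds for $N_{\gamma,\alpha}$ at $o$.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $\fg=(\fb+\theta\fb)\oplus\fv$ and $\theta\fb\subseteq\fb+\fk$, so $\fg=(\fb+\fk)\oplus\fv^{-\theta}$. The group $B\cap K$ is open in $(B\cap\theta B)^\theta$, so its Lie algebra is $\fb\cap\fk$. Thus $T_oQ_\alpha=(\fb+\fk)/\fk$, and $T_o\Sigma\cong\fv^{-\theta}$ is a complement to it. This gives the dimension formula and smoothness at $(e,o)$.

Let $\mu$ be a cocharacter of $T$ that is positive on the roots of $U^-$. Then $\mu+\theta\mu$ takes values in $T\cap K$ and contracts $\Sigma$ to $o$. Hence the action map is smooth everywhere, and every $B$-orbit meeting $\Sigma$ has $o$ in its closure. The preimage of $Q_\gamma$ under the action map is $B\times(Q_\gamma\cap\Sigma)$. Preimages under a smooth morphism respect closures and codimensions, which gives the converse and (i). By base change, $B\times N_{\gamma,\alpha}\to\overline{Q_\gamma}$ is smooth, and (ii) follows.
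\end{proof}

In particular, for $\delta,\delta'\ge\alpha$,
\begin{equation}\label{eq:order}
\delta\le\delta'\iff N_{\delta,\alpha}\subseteq N_{\delta',\alpha}.
\end{equation}

\section{The Kazhdan--Lusztig variety of an interval}

For $B_1\in\caO_\gamma$, let $w_\gamma$ be the element of the Weyl group $W$ giving the relative position of $(B_1,\theta B_1)$. This is Springer's {\bf twisted involution} \cite{Sp}. Write $l$ for the Coxeter length on $W$.

Keep the base point $(B,T)$ for $\alpha$. Since $\tau(bg)=b\,\tau(g)\,\theta(b)^{-1}$, the double coset $B\tau(g)\theta(B)$ is the same for all $gK\in Q_\gamma$. Define
\[
Z_{\gamma,\alpha}=V\cap\overline{B\,\tau(g)\,\theta(B)}\qquad(gK\in Q_\gamma).
\]

\begin{Lemma}\label{lem:Z}
Let $\alpha\le\gamma$. Then $w_\alpha\le w_\gamma$, and:
\begin{itemize}
\item[(i)] $\tau(N_{\gamma,\alpha})\subseteq Z_{\gamma,\alpha}$;
\item[(ii)] $Z_{\gamma,\alpha}$ is irreducible of dimension $l(w_\gamma)-l(w_\alpha)$;
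\item[(iii)] $Z_{\gamma,\alpha}$ is stable under conjugation by $T$ and under $v\mapsto\theta(v)^{-1}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) holds by continuity, since $\tau(\Sigma)\subseteq V$. In particular $e\in Z_{\gamma,\alpha}$.

Consider the map $G\to\caB$, $h\mapsto{}^h(\theta B)$. For $B_1={}^{g^{-1}}\!B$, the pair $(B_1,\theta B_1)$ is conjugate to $(B,{}^{\tau(g)}(\theta B))$. So our double coset is the preimage of the Schubert cell of $w_\gamma$ for $B$. Likewise $\theta B$ is the $T$-fixed point in the cell of $w_\alpha$, whence $w_\alpha\le w_\gamma$. The same map takes $V$ isomorphically onto the opposite cell $U^-\cdot\theta B$. Thus $Z_{\gamma,\alpha}$ is the intersection of that opposite cell with the Schubert variety of $w_\gamma$. By \cite[Lemma~A.4]{KL}, its product with an affine space of dimension $l(w_\alpha)$ is open in the Schubert variety. This proves (ii).

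For (iii), note that $T\subseteq B\cap\theta B$, and that the anti-automorphism $h\mapsto\theta(h)^{-1}$ fixes $\tau(g)$ and exchanges $B$ with $\theta B$.
\end{proof}

Now let $(L,F)$ be a pattern and let $\alpha$ be a $K_L$-orbit in $F$. Choose $B\in\caO_\alpha\subseteq F$ and a $\theta$-stable maximal torus $T$ of $B\cap L$. Since $L$ has maximal rank, this gives base points for both $\alpha$ and $\Phi\alpha$. The group playing the role of $V$ for $L$ is $V_L=V\cap L$.

The map $L/K_L\to G/K$ is equivariant and injective, with injective differential. So it identifies $L/K_L$ with the subvariety $L\cdot o$. We obtain $\Sigma_L=V_L\cdot o\subseteq\Sigma$ and, for $\gamma\ge\alpha$,
\begin{equation}\label{eq:incl}
N_{\gamma,\alpha}\subseteq N_{\Phi\gamma,\Phi\alpha},\qquad Z_{\gamma,\alpha}\subseteq Z_{\Phi\gamma,\Phi\alpha}.
\end{equation}
Objects indexed by $K_L$-orbits are always formed in $L$. For example, $l(w_\gamma)$ is a length in the Weyl group of $L$.

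\begin{Theorem}[Isomorphism Theorem]\label{thm:iso}
For any pattern $(L,F)$ and any $K_L$-orbits $\alpha\le\gamma$ in $F$, the following are equivalent:
\begin{itemize}
\item[(a)] $[\alpha,\gamma]\hookrightarrow[\Phi\alpha,\Phi\gamma]$, that is, \eqref{eq:length} holds;
\item[(b)] $l(w_{\Phi\gamma})-l(w_{\Phi\alpha})=l(w_\gamma)-l(w_\alpha)$;
\item[(c)] $Z_{\gamma,\alpha}=Z_{\Phi\gamma,\Phi\alpha}$;
\item[(d)] $N_{\gamma,\alpha}=N_{\Phi\gamma,\Phi\alpha}$;
\item[(e)] $\Phi:[\alpha,\gamma]\to[\Phi\alpha,\Phi\gamma]$ is a poset isomorphism.
\end{itemize}
\end{Theorem}

The proof is in Section~5. We first record a consequence over $\mathbb C$. Let $\mathcal L$ and $\mathcal M$ be irreducible $K$-equivariant local systems on orbits $\caO_\eta$ and $\caO_\beta$. The {\bf Kazhdan--Lusztig--Vogan polynomial} $P_{\mathcal L,\mathcal M}(q)$ records the multiplicities of $\mathcal M$ in the cohomology sheaves of $IC(Y_\eta,\mathcal L)$ along $\caO_\beta$ \cite{LV}.

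\begin{Corollary}
Suppose $[\alpha,\gamma]\hookrightarrow[\beta,\eta]$. Restriction gives bijections from the irreducible equivariant local systems on $\caO_\eta$ and $\caO_\beta$ to those on $\caO_\gamma$ and $\caO_\alpha$. These bijections preserve Kazhdan--Lusztig--Vogan polynomials.
\end{Corollary}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), the stabilizers of a point of $F$ in $K$ and in $K_L$ have the same component group. This gives the bijections. By Lemma~\ref{lem:slice}, the stalk of either intersection complex, with its action of $T\cap K$, can be computed at $o$ on the Mars--Springer variety. By Theorem~\ref{thm:iso}, the two varieties are equal, and the local systems on them agree.
\end{proof}

\section{Combinatorics of patterns and covers}

\begin{Lemma}\label{lem:inj}
The pattern map $\Phi$ is injective. Hence $Q_{\Phi\gamma}\cap L/K_L=Q_\gamma$ for all $\gamma$.
\end{Lemma}

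\begin{proof}
Let $B_1,B_2\in F$ and $k\in K$ satisfy ${}^kB_1=B_2$. Choose $\theta$-stable maximal tori $T_i\subseteq B_i\cap L$. They are maximal in $G$, so by Lemma~\ref{lem:basic}(ii) we may assume that ${}^kT_1=T_2$. Some $h\in L$ also carries $(B_1,T_1)$ to $(B_2,T_2)$. Then $h^{-1}k\in T_1\subseteq L$, so $k\in K_L$.
\end{proof}

Let $r(\gamma)$ be the dimension of the $(-1)$-eigenspace of $\theta$ on $X^*(T_1)\otimes\mathbb R$, where $(B_1,T_1)$ is a base point for $\gamma$. The same torus serves for $\gamma$ and for $\Phi\gamma$, so
\begin{equation}\label{eq:r}
r(\Phi\gamma)=r(\gamma).
\end{equation}
The next formula is due to Richardson and Springer \cite{RS}. We include a proof.

\begin{Lemma}\label{lem:RS}
For every orbit $\alpha$, we have $2\ell(\alpha)=l(w_\alpha)+r(\alpha)+\dim K-\rank G$.
\end{Lemma}

\begin{proof}
Use a base point for $\alpha$. If $\theta$ fixes a root $a$, then it fixes $[\fg_a,\fg_{-a}]\ne0$ pointwise, so it acts on $\fg_a$ and $\fg_{-a}$ by the same sign. Hence $\fu\cap\theta\fu\cong\fv$ as $\theta$-modules. Therefore
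\[
\dim K-\ell(\alpha)=\dim(B\cap\theta B)^\theta=\rank G-r(\alpha)+\dim\fv^\theta .
\]
Add to this the equality $\dim\caB-\ell(\alpha)=\dim\fv^{-\theta}$ of Lemma~\ref{lem:slice}, and use $\dim\fv=\dim\caB-l(w_\alpha)$.
\end{proof}

For the rest of this section, let $\beta\le\eta$ and let $(B,T)$ be a base point for $\beta$. Let $R^+$ be the set of roots of $B$. Give $E=X^*(T)\otimes\mathbb R$ an inner product invariant under $W=N_G(T)/T$ and $\theta$. Choose $g\in G$ carrying a base point for $\eta$ to $(B,T)$. Then $gK\in Q_\eta$, and $\tau(g)$ normalizes $T$. Put
\begin{equation}\label{eq:c}
c=\tau(g)T\in W,\qquad x=\theta|_E,\qquad y=cx .
\end{equation}
The map $y$ is induced by $\mathrm{Int}(g)\circ\theta\circ\mathrm{Int}(g)^{-1}$. So $x$ and $y$ are orthogonal involutions, whose $(-1)$-eigenspaces have dimensions $r(\beta)$ and $r(\eta)$. The proof of Lemma~\ref{lem:Z} shows that $xR^+=w_\beta R^+$ and $yR^+=w_\eta R^+$. Thus $c=w_\eta w_\beta^{-1}$.

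\begin{Proposition}\label{prop:four}
If $[\beta,\eta]$ has length $m$, then $l(w_\eta)-l(w_\beta)\le4m$.
\end{Proposition}

\begin{proof}
Since the closure order is graded, we may assume $m=1$. Let $n=l(w_\eta)-l(w_\beta)$; we may assume $n\ge1$. A maximal chain from $w_\beta$ to $w_\eta$ in $W$ gives roots $a_i$, with reflections $s_i$, such that
\begin{equation}\label{eq:chain}
c=s_n\cdots s_1,\qquad a_i\in R^+\cap s_{i-1}\cdots s_1xR^+ .
\end{equation}
This has two consequences. Let $\rho$ be the half sum of $R^+$. Each step from $x\rho$ to $y\rho$ subtracts a positive multiple of some $a_i$, so
\begin{equation}\label{eq:rho}
(y\rho,\rho)<(x\rho,\rho).
\end{equation}
Also, if $a_i$ is orthogonal to all the other $a_j$, then $a_i\in xR^+$, and so
\begin{equation}\label{eq:isolated}
xa_i\ne-a_i .
\end{equation}

Decompose $E$ orthogonally into irreducible representations of the dihedral group $\langle x,y\rangle$. There are $p$ planes on which $x$ and $y$ are reflections and $c$ is a rotation of order at least $3$. There are $d_+$ lines with $(x,y)=(1,-1)$, and $d_-$ lines with $(x,y)=(-1,1)$. On the remaining lines $x=y$. Put $E'=(1-c)E$. Using Lemma~\ref{lem:RS}, we get
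\[
n=2-d_++d_-,\qquad \dim E'=2p+d_++d_- .
\]
By \eqref{eq:chain}, $E'$ lies in the span of the $a_i$. Hence $p+d_+\le1$. If $p=d_+=0$, then $y-x$ is positive semidefinite, which contradicts \eqref{eq:rho}. So $p+d_+=1$. Then $\dim E'=n$, and the $a_i$ form a basis of $E'$.

We have $(1-c)u=\sum_i(u,\,s_1\cdots s_{i-1}a_i^\vee)\,a_i$. The vectors $s_1\cdots s_{i-1}a_i^\vee$ differ from the $a_i^\vee$ by a unitriangular change of basis. This gives the classical identity
\begin{equation}\label{eq:det}
\det\big((1-c)|_{E'}\big)=\det\big((a_i,a_j^\vee)\big)_{i,j}.
\end{equation}
By Hadamard's inequality, the right side equals $2^n$ only if the $a_i$ are pairwise orthogonal. The same argument applies to any subset of the $a_i$: if the product of its reflections is $-1$ on its span, then its roots are pairwise orthogonal.

\smallskip
\noindent{\sf Case 1} ($d_+=1$, $p=0$): Here $c=-1$ on $E'$, so the $a_i$ form an orthogonal basis. On $E'$, the map $x$ fixes a nonzero vector $u$ and is $-1$ on $u^\perp$. By \eqref{eq:isolated}, $a_i$ and $xa_i$ are roots of equal length that are not opposite. Therefore
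\[
-\tfrac12\le\cos\angle(a_i,xa_i)=2\cos^2\angle(a_i,u)-1 .
\]
Hence $1=\sum_i\cos^2\angle(a_i,u)\ge n/4$.

\smallskip
\noindent{\sf Case 2} ($p=1$, $d_+=0$): On $E'$, the eigenvalues of $c$ are a non-real pair $e^{\pm\sqrt{-1}\,\varphi}$ and $-1$ with multiplicity $n-2$. The trace of $c$ is an integer, so $2-2\cos\varphi$ is a positive integer. The left side of \eqref{eq:det} is therefore at least $2^{n-2}$.

Let $R'$ be the root system obtained by applying $\langle s_1,\dots,s_n\rangle$ to the $a_i$. Suppose that $R'$ is reducible. Then $c=-1$ on the span of some component. So some $a_i$ is orthogonal to all the others and satisfies $ca_i=-a_i$. As $d_+=0$, this forces $xa_i=-a_i$, contrary to \eqref{eq:isolated}. Thus $R'$ is irreducible of rank $n$.

The $a_i$ form a basis of the root lattice of $R'$, and the $a_i^\vee$ form a basis of its coroot lattice. So the right side of \eqref{eq:det} is the determinant of the Cartan matrix of $R'$. By the classification of irreducible root systems, this is at most $n+1$. From $2^{n-2}\le n+1$ we get $n\le4$.
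\end{proof}

\begin{Example}\label{ex:D4}
Let $G$ be adjoint of type $D_4$, with simple reflections $t_1,\dots,t_4$, where $t_2$ is the branch node. Let $\theta$ be conjugation by the torus element on which all simple roots equal $-1$. Let $\kappa$ be the orbit of the standard Borel subgroup.

We use the order-preserving operations of \cite{RS}. For a simple reflection $t$, the orbit $t*\gamma$ is dense in the union of the lines of type $t$ that meet $\caO_\gamma$. Put
\[
\beta=t_1*t_3*t_4*\kappa,\qquad \eta=t_1*t_3*t_4*t_2*\kappa,
\]
so that $\beta\le\eta$. Working in Levi subgroups of types $A_1^3$ and $A_1$ gives $w_\beta=t_1t_3t_4$ and $w_{t_2*\kappa}=t_2$. If $tw_\gamma>w_\gamma$ and $t$ does not commute with $w_\gamma$, then $w_{t*\gamma}=tw_\gamma t$ \cite{RS}. Hence $w_\eta=t_1t_3t_4t_2t_4t_3t_1$.

The pair $(l,r)$ is $(3,3)$ for $\beta$ and $(7,1)$ for $\eta$. By Lemma~\ref{lem:RS}, $[\beta,\eta]$ has length $1$, so equality holds in Proposition~\ref{prop:four}. Here $c=t_1t_3t_4t_2$ is a Coxeter element.\qed
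\end{Example}

\section{Proof of Theorems~\ref{thm:iso} and~\ref{thm:main}}

\subsection{Proof of Theorem~\ref{thm:iso}}
We keep the common base point for $\alpha$ and $\Phi\alpha$ chosen in Section~3.

\begin{Lemma}\label{lem:inside}
Let $\eta\ge\Phi\alpha$ be a $K$-orbit.
\begin{itemize}
\item[(i)] If $Z_{\eta,\Phi\alpha}\subseteq L$, then $N_{\eta,\Phi\alpha}\subseteq\Sigma_L$.
\item[(ii)] If $N_{\eta,\Phi\alpha}\subseteq\Sigma_L$, then every $\zeta\in[\Phi\alpha,\eta]$ equals $\Phi\delta$ for a unique $\delta\ge\alpha$, and $N_{\zeta,\Phi\alpha}=N_{\delta,\alpha}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i): Let $v\cdot o\in N_{\eta,\Phi\alpha}$ with $v\in V$. By Lemma~\ref{lem:Z}(i), $\tau(v)$ lies in $V\cap L=V_L$, and hence so does its square root. By Lemma~\ref{lem:basic}(i), $v\cdot o=\tau(v)^{1/2}\cdot o\in\Sigma_L$.

(ii): The set $Q_\zeta\cap\Sigma$ is nonempty and lies in $\Sigma_L$. So $\zeta=\Phi\delta$ for some $\delta$. By Lemma~\ref{lem:inj}, $\delta$ is unique and $Q_\zeta\cap\Sigma=Q_\delta\cap\Sigma_L$. Lemma~\ref{lem:slice}, applied to $L$, gives $\delta\ge\alpha$. The closure of this set in $\Sigma$ is $N_{\zeta,\Phi\alpha}$, which lies in $\Sigma_L$. It therefore equals the closure in $\Sigma_L$, which is $N_{\delta,\alpha}$.
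\end{proof}

We can now prove the theorem.

(a)$\Rightarrow$(b): Apply Lemma~\ref{lem:RS} to $\alpha,\gamma$ in $L$ and to $\Phi\alpha,\Phi\gamma$ in $G$. The constant terms cancel in each difference, and the terms in $r$ agree by \eqref{eq:r}.

(b)$\Rightarrow$(c): By \eqref{eq:incl} and Lemma~\ref{lem:Z}(ii), $Z_{\gamma,\alpha}$ is a closed subvariety of full dimension in the irreducible variety $Z_{\Phi\gamma,\Phi\alpha}$.

(c)$\Rightarrow$(d): Apply both parts of Lemma~\ref{lem:inside} with $\zeta=\eta=\Phi\gamma$.

(d)$\Rightarrow$(e): By Lemma~\ref{lem:inside}(ii), each element of $[\Phi\alpha,\Phi\gamma]$ is $\Phi\delta$ for a unique $\delta\ge\alpha$, and $\delta$ and $\Phi\delta$ have the same Mars--Springer variety. By \eqref{eq:order}, these varieties determine both partial orders. So $\delta\le\gamma$, and $\Phi$ is an isomorphism of intervals.

(e)$\Rightarrow$(a): Both posets are graded by dimension.\qed

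\subsection{The smallest pattern}
Fix an interval $[\beta,\eta]$ and a base point $(B,T)$ for $\beta$. Write $Z=Z_{\eta,\beta}$. By Lemma~\ref{lem:Z}, the subgroup of $V$ generated by $Z$ is closed, connected, $\theta$-stable and normalized by $T$. It is therefore generated by root subgroups $U_a$, with $a$ ranging over a $\theta$-stable set $R_Z$. Define
\[
M=\langle\,T,\ U_a,\ U_{-a}:\ a\in R_Z\,\rangle .
\]

This group is connected and $\theta$-stable. It is also reductive. Indeed, it is stable under a Chevalley involution inverting $T$, so a nontrivial unipotent radical would contain two opposite root subgroups. A connected reductive subgroup that contains $T$ and $U_a$ also contains $U_{-a}$. So $M$ is the smallest connected reductive subgroup containing $T$ and $Z$.

\begin{Proposition}\label{prop:core}
Let $L\supseteq T$ be a $\theta$-stable connected reductive subgroup, and let $F=L\cdot B$. Then $[\beta,\eta]$ contains an interval by means of the pattern $(L,F)$ if and only if $M\subseteq L$. The semisimple rank of $M$ is at most $l(w_\eta)-l(w_\beta)$.
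\end{Proposition}

\begin{proof}
The orbit $F$ is closed because $B\cap L$ is a Borel subgroup of $L$. By Lemma~\ref{lem:inj}, the $K_L$-orbit $\alpha$ of $B$ is the only one with $\Phi\alpha=\beta$. If $[\alpha,\gamma]\hookrightarrow[\beta,\eta]$, then $Z\subseteq L$ by Theorem~\ref{thm:iso}(c), so $M\subseteq L$. Conversely, if $M\subseteq L$, then Lemma~\ref{lem:inside} gives $\gamma\ge\alpha$ with $\Phi\gamma=\eta$ for which Theorem~\ref{thm:iso}(d) holds.

Let $S$ be the identity component of the centralizer of $Z$ in $T$. A general $T$-orbit in the irreducible variety $Z$ has dimension $\dim T/S$, so $\dim T/S\le\dim Z$. The centralizer of $S$ in $G$ is connected and reductive, and it contains $T$ and $Z$. Hence $S$ is central in $M$, and the semisimple rank of $M$ is at most $\dim T/S$. Now use Lemma~\ref{lem:Z}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(I): The first assertion follows from Theorem~\ref{thm:iso}(d) and Lemma~\ref{lem:slice}(ii). It covers the first kind of generating relation for $\preceq$. For the second kind, the non-$\caP$ locus of $Y_\gamma$ is closed, so it contains $Y_\alpha$ whenever it contains $\caO_\alpha$.

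(III): Let $[\alpha_0,\gamma_0]\hookrightarrow[\beta,\theta']$ denote the containment given by $L=M$ in Proposition~\ref{prop:core}, where $\theta'=\eta$. Suppose that $[\alpha,\gamma]\hookrightarrow[\beta,\eta]$ by means of any pattern $(L,F)$. Base points for $\beta$ are $K$-conjugate, so we may assume $B\in F$ and $T\subseteq L$. Then $M\subseteq L$ and $Z_{\gamma,\alpha}=Z$. So the construction of $M$, carried out for $[\alpha,\gamma]$ inside $L$, returns the same group $M$. By Proposition~\ref{prop:core} and Lemma~\ref{lem:inj}, $[\alpha_0,\gamma_0]\hookrightarrow[\alpha,\gamma]$.

Hence $[\alpha_0,\gamma_0]$ is the only possible primitive interval contained in $[\beta,\eta]$. The case $L=M$ shows that its smallest pattern group is $M$ itself, so it is indeed primitive. By Propositions~\ref{prop:core} and~\ref{prop:four}, its rank is at most $4m$, where $m$ is its length.

For sharpness, take the product of $m$ copies of Example~\ref{ex:D4}. This interval has length $m$. The element $g$ in \eqref{eq:c} can be chosen in $M$, so $c$ lies in the Weyl group of $M$. But $c$ is a Coxeter element of type $D_4^m$, and it fixes no nonzero vector. Hence $M$ has semisimple rank $4m$.

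Finally, there are finitely many adjoint groups of bounded rank. Each has finitely many conjugacy classes of involutive automorphisms, and each of these gives finitely many groups $K$ and finitely many orbits. So there are finitely many primitive intervals of each length.

(II): By (I) and (III), $\caP$ fails at $[\beta,\eta]$ if and only if $[\beta,\eta]$ contains a member of $\caA_\caP$. The length of that member is the codimension of $\caO_\beta$ in $Y_\eta$.\qed

\section{Proof of Theorem~\ref{thm:spherical}}\label{sec:spherical}

In this section the characteristic is $0$, and $B_L=B\cap L$. No substitute for $Z_{\gamma,\alpha}$ is available here. We instead treat the components of a slice one at a time, by induction along the interval.

\subsection{Slices}
We start with a standard fact.

\begin{Lemma}\label{lem:fixed}
A $B$-orbit in $X$ meets $X^S$ in at most one $B_L$-orbit.
\end{Lemma}

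\begin{proof}
Let $z$ and $bz$ be fixed by $S$. Then $S$ and $b^{-1}Sb$ are tori in the stabilizer $B_z$. After multiplying $b$ on the right by an element of $B_z$, we may assume that they lie in one maximal torus of $B_z$. That torus injects into the abelian group $B/U$. So $b$ centralizes $S$.
\end{proof}

Fix $x\in Q_\alpha$. By Sumihiro's theorem \cite{Su}, some $G$-stable open neighborhood of $x$ embeds equivariantly in $\PP(H)$, for a finite-dimensional $G$-module $H$. This neighborhood contains every orbit with $x$ in its closure, so we replace $X$ by it. Choose an $S$-eigenvector $\xi\in H^*$ that does not vanish at $x$. The chart $A=\{\xi\ne0\}$ is an $S$-module with origin $x$.

Let $A'\subseteq A$ be an $S$-stable complement to $T_x(Bx)$. Let $\Sigma$ be the set of $z\in A'$ such that $B\times A'\to\PP(H)$ is smooth at $(e,z)$. It is an $S$-stable open neighborhood of $x$ in $A'$. Taking $S$-invariants in tangent spaces shows that $B_L\times\Sigma^S\to\PP(H)^S$ is also smooth, and that $\Sigma^S$ is complementary to $B_Lx$ at $x$. The {\bf transversal slices} of Theorem~\ref{thm:spherical} are
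\[
N_\zeta=\Sigma\cap\overline{Q_\zeta}\quad(\zeta\ge\Phi\alpha),\qquad
N_\delta=\Sigma^S\cap\overline{Q_\delta}\quad(\delta\ge\alpha),
\]
with closures taken in $X$.

As in Lemma~\ref{lem:slice}, the map $B\times N_\zeta\to\overline{Q_\zeta}$ is smooth, and $Q_\zeta\cap\Sigma$ is dense in $N_\zeta$ and has pure dimension $\ell(\zeta)-\ell(\Phi\alpha)$. The corresponding statements hold for $B_L$ and $N_\delta$. Clearly $N_\delta\subseteq N_{\Phi\delta}$.

\begin{Lemma}\label{lem:divisor}
Let a torus $S$ act on an irreducible variety $C$, and let $f$ be a nonzero invariant regular function. If $S$ fixes pointwise an irreducible component $D$ of the zero set of $f$, then $S$ acts trivially on $C$.
\end{Lemma}

\begin{proof}
The normalization map is finite and $S$ is connected, so $S$ fixes every point lying over $D$. We may thus assume that $C$ is normal. At a general point $z$ of the divisor $D$, both $C$ and $D$ are smooth. The torus acts trivially on $T_zD$, and by some character $\chi$ on the conormal line.

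Suppose $f$ vanishes to order $k\ge1$ along $D$. Its leading term at $z$ is a nonzero invariant vector in the $k$th tensor power of the conormal line. So $\chi^k=1$, and hence $\chi=1$. Thus $S$ acts trivially on $T_zC$. By complete reducibility it acts trivially on the completed local ring at $z$, and therefore on $C$.
\end{proof}

\subsection{The equivalences}
(a)$\Rightarrow$(b): We show, by induction on $\ell(\Phi\delta)$, that for $\delta\in[\alpha,\gamma]$ the torus $S$ acts trivially on each irreducible component $C$ of $N_{\Phi\delta}$ through $x$. Since $S$ is connected, $C$ is $S$-stable. If $\delta=\alpha$, then $C$ is a point.

Let $\delta>\alpha$, and let $Y$ be the closure of $Q_{\Phi\delta}$ in $\PP(H)$. By the Lie--Kolchin theorem, the ideal of $Y\setminus Q_{\Phi\delta}$ in the homogeneous coordinate ring of $Y$ contains a $B$-eigenvector $h$, homogeneous of some degree $d$. It vanishes nowhere on $Q_{\Phi\delta}$. The function $f=h/\xi^d$ on $Y\cap A$ is an $S$-eigenvector. It is nonzero on $Q_\delta\cap A$, which consists of fixed points and is nonempty because $x\in\overline{Q_\delta}$. So $f$ is invariant.

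Now $f$ vanishes at $x$ but not identically on $C$. Let $D$ be a component through $x$ of its zero set in $C$. Then $\dim D=\dim C-1$, and $D\subseteq\overline{Q_\zeta}$ for some $\zeta<\Phi\delta$. Since $x\in D$, we have $\zeta\ge\Phi\alpha$. By (a), $\zeta$ lies in $\Phi([\alpha,\gamma])$. As $\dim N_\zeta<\dim C$, the variety $D$ is a component of $N_\zeta$. By induction $S$ fixes $D$ pointwise, and Lemma~\ref{lem:divisor} completes the inductive step.

Take $\delta=\gamma$. By Lemma~\ref{lem:fixed}, the dense subset $C\cap Q_{\Phi\gamma}$ of $C$ lies in $Q_\gamma$. So $C\subseteq N_\gamma$ for every component $C$ through $x$, which is (b).

(b)$\Rightarrow$(c): Let $\zeta\in[\Phi\alpha,\Phi\gamma]$. The set $Q_\zeta\cap\Sigma$ has $x$ in its closure, and near $x$ it lies in $N_\gamma$. By Lemma~\ref{lem:fixed}, $\zeta=\Phi\delta$ for a unique $\delta\in[\alpha,\gamma]$, and $N_\zeta=N_\delta$ near $x$. Both partial orders are given by inclusion of these germs, so (c) holds.

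(c)$\Rightarrow$(a) is immediate.

Condition (b) gives \eqref{eq:length} on comparing dimensions. It gives the statement on mildness properties because the two action maps are smooth. Finally, suppose that $\overline{Q_{\Phi\gamma}}$ is normal at $x$. Then $N_{\Phi\gamma}$ is normal at $x$, hence irreducible near $x$, and \eqref{eq:length} implies (b).\qed

\section{Counterexamples and a problem}

For Schubert varieties, any closed embedding between slices of equal dimension is an isomorphism. The next example shows that for $K$-orbits the hypothesis of maximal rank in Theorem~\ref{thm:iso} cannot be dropped.

\begin{Example}\label{ex:rank}
Let $(G,K)=(GL_4,O_4)$, where the form on $\mathbb C^2\otimes\mathbb C^2$ is the product of two symplectic forms. The isotropic lines form the quadric $\PP^1\times\PP^1$. The variety $Y_{2143}$ consists of the flags $E_\bullet$ for which $E_1$ and $E_3^\perp$ are both isotropic. Two isotropic lines are orthogonal exactly when they share a coordinate in $\PP^1\times\PP^1$. So $Y_{2143}$ has two smooth components of dimension $4$. They cross transversally along $Y_{4231}=\{E_1=E_3^\perp\}$.

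Let $J=1\otimes\mathrm{diag}(1,-1)$, and let $L\cong Sp_4$ preserve the alternating form $(J\,\cdot,\cdot)$. This subgroup is $\theta$-stable, and $K_L\cong GL_2$. Its closed orbit is $F=\{E_3^\perp=JE_1\}$. The intersection $Y_\gamma=Y_{2143}\cap F$ is a $\PP^1$-bundle over the quadric. Let $Y_\alpha\subset Y_\gamma$ be the divisor on which $E_1$ lies in the $(+1)$-eigenspace of $J$.

Then $\Phi\gamma=2143$ and $\Phi\alpha=4231$, and both intervals have length $1$. Yet $Y_\gamma$ is smooth, while $Y_{2143}$ is singular along $\caO_{4231}$.\qed
\end{Example}

Nor can the full flag variety be replaced by a partial one.

\begin{Example}
Let $S(O_2\times O_3)\subset SO_5$ act on the quadric $\{uv+q(z)=0\}\subset\PP^4$, where $q$ is a nondegenerate form in three variables. The orbit closure $\{uv=0\}$ has two branches along the conic $\{u=v=0\}$, which is an orbit of codimension one in it.

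Let $F$ be the line joining a point $x$ of the conic to the point $\{v=0,\ z=0\}$. It is a closed orbit of a $\theta$-stable Levi subgroup $GL_2$. The point $x$ and the open orbit in $F$ map to the two orbits above, and \eqref{eq:length} holds. The slice in $F$ is only one of the two branches.\qed
\end{Example}

\begin{Problem}\label{prob:spherical}
In Theorem~\ref{thm:spherical}, does \eqref{eq:length} imply {\rm(a)--(c)} without the normality hypothesis?
\end{Problem}

The answer is yes for $X=G/K$ by Theorem~\ref{thm:iso}. It is also yes for intervals of length $1$ in any spherical variety, since (a) is then automatic.

\begin{thebibliography}{WWY}

\bibitem[BB]{BB} S.~Billey and T.~Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups {\bf 8} (2003), 321--332.

\bibitem[BP]{BP} S.~Billey and A.~Postnikov, \emph{Smoothness of Schubert varieties via patterns in root subsystems}, Adv. in Appl. Math. {\bf 34} (2005), 447--466.

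\bibitem[Br1]{Br86} M.~Brion, \emph{Quelques propri\'et\'es des espaces homog\`enes sph\'eriques}, Manuscripta Math. {\bf 55} (1986), 191--198.

\bibitem[Br2]{Br01} M.~Brion, \emph{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv. {\bf 76} (2001), 263--299.

\bibitem[CY]{CY} T.-H.~Chen and L.~Yi, \emph{Singularities of orbit closures in loop spaces of symmetric varieties}, arXiv:2310.20006; \emph{II: twisted cases}, arXiv:2609.39079.

\bibitem[Dy]{Dy} M.~Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. {\bf 78} (1991), 185--191.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. {\bf 53} (1979), 165--184.

\bibitem[LV]{LV} G.~Lusztig and D.~Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. {\bf 71} (1983), 365--379.

\bibitem[MS]{MS} J.~G.~M.~Mars and T.~A.~Springer, \emph{Hecke algebra representations related to spherical varieties}, Represent. Theory {\bf 2} (1998), 33--69.

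\bibitem[McG]{McG} W.~M.~McGovern, \emph{Pattern avoidance and $K$-orbit closures}, arXiv:2204.10259.

\bibitem[RS]{RS} R.~W.~Richardson and T.~A.~Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata {\bf 35} (1990), 389--436.

\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Some results on algebraic groups with involutions}, Adv. Stud. Pure Math. {\bf 6} (1985), 525--543.

\bibitem[Su]{Su} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. {\bf 14} (1974), 1--28.

\bibitem[Vi]{Vi} \`E.~B.~Vinberg, \emph{Complexity of actions of reductive groups}, Funct. Anal. Appl. {\bf 20} (1986), 1--11.

\bibitem[Wo]{Woo} A.~Woo, \emph{Interval pattern avoidance for arbitrary root systems}, Canad. Math. Bull. {\bf 53} (2010), 757--762.

\bibitem[WWY]{WWY} A.~Woo, B.~J.~Wyser and A.~Yong, \emph{Governing singularities of symmetric orbit closures}, Algebra Number Theory {\bf 12} (2018), 173--225.

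\bibitem[WY]{WY} A.~Woo and A.~Yong, \emph{Governing singularities of Schubert varieties}, J. Algebra {\bf 320} (2008), 495--520.

\end{thebibliography}

\end{document}
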